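\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\E}{\operatorname{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}
\title{On Path-by-Path Uniqueness for Scalar SDE\\ with Continuous Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alabert and Le\'on on path-by-path uniqueness for
one-dimensional stochastic differential equations with additive Brownian noise. Of their
hypotheses on the drift, we keep only continuity and linear growth. If a term $\lambda t$ is
added to an arbitrary continuous noise path, uniqueness can fail for at most countably many
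values of $\lambda$. Since Brownian motion is a bridge plus a linear term with an independent
Gaussian slope, the theorem follows by Fubini. No stochastic calculus is used, and the same
argument applies to fractional Brownian motion with any Hurst parameter.
\end{abstract}

\section{Introduction}

Let $W$ be a standard Brownian motion on a complete probability space $(\Omega,\mathcal F,P)$.
Given $T>0$, $x_0\in\Reals$ and a drift $b\colon\Reals\to\Reals$, we are concerned with the
stochastic differential equation (sde)
\begin{equation}\label{sde}
  X_t=x_0+\int_0^t b(X_s)\,ds+W_t\ ,\quad t\in[0,T]\ .
\end{equation}
Each path $\omega$ of the noise turns it into a deterministic equation
\begin{equation}\label{ode}
  x_t=x_0+\int_0^t b(x_s)\,ds+\omega_t\ ,\quad t\in[0,T]\ ,
\end{equation}
for an unknown continuous function $x$. One says that (\ref{sde}) has a \emph{unique
path-by-path solution} if (\ref{ode}) has exactly one solution for almost every path of $W$.
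A \emph{strong solution} of (\ref{sde}) is one adapted to the completed filtration of $W$.
Path-by-path uniqueness is more demanding than uniqueness among adapted solutions, as
examples of Shaposhnikov and Wresch \cite{SW} and Anzeletti \cite{An} show.

The main result of Alabert and Le\'on \cite[Theorem 2.6 in the arXiv version]{AL} is the
following.

\begin{theorem}\label{thm:AL}
Let $x_0=0$. Suppose that $b$ is continuous, with $b(0)=0$ and $|b(x)|\le C(1+|x|)$, and
that it is non-increasing on $(-\infty,0]$ and satisfies $b(|x|)\le b(-|x|)$. Suppose also
that, on $(0,\infty)$, $b$ is non-decreasing and $C^1$ with non-increasing derivative, and
that $\E\int_0^T b'(|W_s|+)\,ds<\infty$. Then (\ref{sde}) has a unique path-by-path solution.
\end{theorem}

The proof in \cite{AL} constructs the minimal solution by monotone approximation, to see that
it is adapted. Girsanov's theorem then gives the integrability of $b'$ along this solution,
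and an extension of Iyanaga's uniqueness criterion identifies it with the maximal one.

There are other routes. After a truncation of $b$, Theorem \ref{thm:AL} follows from the
theorem of Davie \cite{Da} on bounded Borel drifts in $\Reals^d$. Davie's proof was
simplified by Shaposhnikov \cite{Sh} and extended by Anzeletti, L\^e and Ling \cite{ALL};
these two works rely on estimates for Brownian averages of the drift and on a H\"older
continuous flow. In dimension one it is quicker to combine comparison with Girsanov's
theorem, in the manner of Nualart and Ouknine \cite{NO}: the two extremal solutions are
adapted, hence have the same law, and, being ordered, they coincide. This is the shortest
route that we know from existing methods. It still requires the construction of the extremal
solutions, their adaptedness, and a theorem of uniqueness in law.

The proof below needs none of these ingredients. We add a term $\lambda t$ to a fixed path
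$\omega$ and observe that all the solutions for one value of $\lambda$ lie below all those
for a larger value. This leaves room for non-uniqueness at only countably many $\lambda$,
and the slope $W_T/T$ of a Brownian path, being independent of the corresponding bridge,
avoids them almost surely. The theorems that we quote are those of Arzel\`a--Ascoli and
Fubini for uniqueness, and Peano's theorem with Gronwall's lemma for existence.

Several of the ideas have a history. Our comparison lemma is the classical strict
differential inequality (see \cite[Chapter III]{Ha}), and the counting argument is the one
that applies to the jumps of a monotone function. That uniqueness is generic for continuous
right-hand sides, in the sense of Baire category, goes back to Orlicz \cite{Or}. Testing a
set of functions along parallel lines is the method of probes of Hunt, Sauer and Yorke
\cite{HSY}, whose notion of prevalence was applied to equation (\ref{ode}) by Galeati and
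Gubinelli \cite{GG}. The closest argument that we know is in S\"onmez and Mishura \cite{SM}.
For the drift $\operatorname{sign}(x)$, they freeze all but one Gaussian coordinate of the
noise and use monotonicity in that coordinate to get small-ball estimates, which they then
iterate. We have not found Lemma \ref{lem:count}, or its application to (\ref{sde}), in the
literature.

Section \ref{sec:main} contains the whole proof of Theorem \ref{thm:AL}, in a stronger form,
and shows that the solution is strong. Section \ref{sec:frac} adapts the argument to other
noises, including fractional Brownian motion.

\section{Main results}\label{sec:main}

From now on, $b$ is a continuous function. Let $C_0$ be the space of continuous functions
$\omega\colon[0,T]\to\Reals$ with $\omega_0=0$, with the supremum norm $\|\cdot\|$. A solution
of (\ref{ode}) will be called a \emph{solution for} $\omega$. Put
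\begin{equation*}
  N:=\{\omega\in C_0:\ \text{there are at least two solutions for }\omega\}\ ,
\end{equation*}
and, for $\omega\in C_0$ and $\lambda\in\Reals$, write $\omega^\lambda_t:=\omega_t+\lambda t$.
We need three deterministic lemmas.

\begin{lemma}\label{lem:comp}
Let $\lambda<\mu$. If $x$ is a solution for $\omega^\lambda$ and $\bar x$ is a solution for
$\omega^\mu$, then $x\le\bar x$ on $[0,T]$.
\end{lemma}
\begin{proof}
The path $\omega$ cancels in the difference $u:=\bar x-x$, so $u$ is of class $C^1$, with
\begin{equation*}
  u_0=0\ ,\qquad u'_t=b(\bar x_t)-b(x_t)+\mu-\lambda\ .
\end{equation*}
In particular, $u'=\mu-\lambda>0$ at every zero of $u$. Suppose that $u_{t_1}<0$, and let
$t_0$ be the last zero of $u$ before $t_1$. Then $u<0$ on $(t_0,t_1]$, so $u'_{t_0}\le0$,
which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:count}
For every $\omega\in C_0$, the set $\{\lambda\in\Reals:\ \omega^\lambda\in N\}$ is at most
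countable.
\end{lemma}
\begin{proof}
If $\omega^\lambda\in N$, two of its solutions differ at some rational time $t$, and some
rational number $q$ lies strictly between their values at $t$. Assign such a pair $(t,q)$ to
$\lambda$. If $\lambda<\mu$ received the same pair, there would be a solution $x$ for
$\omega^\lambda$ and a solution $\bar x$ for $\omega^\mu$ with $x_t>q>\bar x_t$, against
Lemma \ref{lem:comp}. Our set therefore injects into $\mathbb Q^2$.
\end{proof}

The last lemma supplies the measurability needed for Fubini's theorem.

\begin{lemma}\label{lem:borel}
Let $\omega^{(n)}\to\omega$ in $C_0$, and let $x^{(n)}$ be solutions for $\omega^{(n)}$ with
$\|x^{(n)}\|\le k$ for all $n$. Then a subsequence of $x^{(n)}$ converges uniformly to a
solution for $\omega$. Consequently, $N$ is a Borel set.
\end{lemma}
\begin{proof}
The functions $x^{(n)}-\omega^{(n)}$ start at $x_0$ and share the Lipschitz constant
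$\max_{[-k,k]}|b|$. By the Arzel\`a--Ascoli theorem they converge uniformly along a
subsequence, and hence so do the $x^{(n)}$. Since $b$ is uniformly continuous on $[-k,k]$, we
can pass to the limit in (\ref{ode}).

Let $N_k$ be the set of paths having two solutions $x,\bar x$ with $\|x\|\le k$,
$\|\bar x\|\le k$ and $\|x-\bar x\|\ge1/k$. Extracting subsequences twice, we see that $N_k$
is closed, and $N=\bigcup_{k\ge1}N_k$.
\end{proof}

We can now prove our main theorem, which contains Theorem \ref{thm:AL}.

\begin{theorem}\label{thm:main}
If $b$ is continuous, then (\ref{ode}) has at most one solution for almost every Brownian
path. If, in addition, $|b(x)|\le C(1+|x|)$ for all $x$, then (\ref{sde}) has a unique
path-by-path solution.
\end{theorem}
\begin{proof}
Set $\xi:=W_T/T$ and $Z_t:=W_t-\xi t$. The pair $(Z,\xi)$ is centred Gaussian, and
$\E[Z_t\,\xi]=t/T-t/T=0$ for all $t$, so $Z$ and $\xi$ are independent. Denote by $P_Z$ the
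law of $Z$ on $C_0$. The set $\{(\omega,\lambda):\ \omega^\lambda\in N\}$ is Borel by Lemma
\ref{lem:borel}, because $(\omega,\lambda)\mapsto\omega^\lambda$ is continuous. Since
$W=Z^\xi$, Fubini's theorem gives
\begin{equation}\label{fubini}
  P(W\in N)=\int_{C_0}P(\omega^\xi\in N)\,P_Z(d\omega)\ .
\end{equation}
The integrand vanishes for every $\omega$, by Lemma \ref{lem:count} and the fact that the
law of $\xi$ has no atoms. This proves the first assertion.

Under the growth condition, a solution exists for every $\omega\in C_0$. Indeed, in terms of
$y:=x-\omega$, equation (\ref{ode}) reads $y'_t=b(y_t+\omega_t)$, $y_0=x_0$. The right-hand
side is continuous in $(t,y)$ and bounded in absolute value by $K(1+|y|)$, where
$K=C(1+\|\omega\|)$. By Peano's theorem there is a local solution, which can be continued as
long as it stays bounded \cite[Chapter II]{Ha}. Gronwall's lemma gives
$1+|y_t|\le(1+|x_0|)e^{Kt}$, so it extends to $[0,T]$.
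\end{proof}

Alabert and Le\'on also remark that their solution is strong. Here this is a consequence of
uniqueness.

\begin{corollary}\label{cor:strong}
If $b$ is continuous with linear growth, the path-by-path solution $X$ of (\ref{sde}) is a
strong solution.
\end{corollary}
\begin{proof}
Set $X\equiv x_0$ on the null event $\{W\in N\}$. Fix $t\in(0,T]$ and $q\in\Reals$, and
consider equation (\ref{ode}) on $[0,t]$ only. Let $A_k$ be the set of paths on $[0,t]$ having
a solution with $\|x\|\le k$ and $x_t\le q$. It is closed by Lemma \ref{lem:borel}, so
$A:=\bigcup_kA_k$ is Borel. By Theorem \ref{thm:main} with $t$ in place of $T$, almost surely
$X|_{[0,t]}$ is the only solution for $W|_{[0,t]}$. Hence $\{X_t\le q\}$ differs by a null
set from $\{W|_{[0,t]}\in A\}$, which belongs to $\sigma(W_s,\ s\le t)$.
\end{proof}

\begin{example}
The set in Lemma \ref{lem:count} need not be empty. For $b(x)=\sqrt{|x|}$, $x_0=0$ and
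$\omega\equiv0$, it contains $\lambda=0$, because both $0$ and $t^2/4$ are then solutions.
Theorem \ref{thm:main} applies to this drift and to all the powers $|x|^\alpha$,
$0<\alpha<1$, treated in \cite{AL}. It also covers drifts excluded there, such as
$\operatorname{sign}(x)|x|^\alpha$ or a bounded, continuous, nowhere differentiable function.
\end{example}

\section{Fractional noise}\label{sec:frac}

The Brownian motion entered the proof only through the decomposition $W_t=Z_t+\xi t$. The
function $t$ can be replaced by any continuous function that increases at least linearly.

\begin{theorem}\label{thm:gen}
Let $W=Z+\xi h$, where $Z$ is a $C_0$-valued random variable, $\xi$ is a real random variable
independent of $Z$ whose law has no atoms, and $h\in C_0$ satisfies, for some $c>0$,
\begin{equation}\label{slope}
  h_t-h_s\ge c\,(t-s)\ ,\quad 0\le s\le t\le T\ .
\end{equation}
Then Theorem \ref{thm:main} and Corollary \ref{cor:strong} hold with $W$ in place of the
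Brownian motion.
\end{theorem}
\begin{proof}
Redefine $\omega^\lambda:=\omega+\lambda h$. We check Lemma \ref{lem:comp} in this setting.
Suppose that $u=\bar x-x$ is negative at $t_1$, and let $t_0$ be its last zero before $t_1$.
For $t\in(t_0,t_1]$, condition (\ref{slope}) gives
\begin{equation*}
  0>u_t\ge\int_{t_0}^t\big[b(\bar x_s)-b(x_s)+c(\mu-\lambda)\big]\,ds\ .
\end{equation*}
The integrand is continuous and equals $c(\mu-\lambda)>0$ at $s=t_0$, so this is impossible
for $t$ close to $t_0$. Lemma \ref{lem:count} follows as before, while Lemma \ref{lem:borel}
and the existence of solutions do not involve $h$. Thus (\ref{fubini}) gives $P(W\in N)=0$.
Finally, the hypotheses on $W$ are inherited by its restriction to any $[0,t]$, so the proof
of Corollary \ref{cor:strong} applies too.
\end{proof}

\begin{corollary}\label{cor:fbm}
Let $W$ be a fractional Brownian motion with Hurst parameter $H\in(0,1)$, and let $b$ be
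continuous with linear growth. Then (\ref{sde}) has a unique path-by-path solution, and this
solution is strong.
\end{corollary}
\begin{proof}
Take $\xi:=W_T$ and
\begin{equation*}
  h_t:=\frac{\E[W_tW_T]}{\E[W_T^2]}=\frac{t^{2H}+T^{2H}-(T-t)^{2H}}{2T^{2H}}\ .
\end{equation*}
The process $Z:=W-\xi h$ and the variable $\xi$ are jointly Gaussian and uncorrelated, hence
independent. On $(0,T)$ we have $h'_t=HT^{-2H}\big(t^{2H-1}+(T-t)^{2H-1}\big)$. One of the
numbers $t$ and $T-t$ lies in $[T/2,T]$, so $h'$ is bounded below by a positive constant, and
(\ref{slope}) holds.
\end{proof}

\begin{remarks}\hspace{1pt}
\begin{enumerate}
\item
All the proofs remain valid, with only notational changes, for a jointly continuous drift
$b(t,x)$, the growth bound being uniform in $t$.
\item
For $H>1/2$, the uniqueness theorems of Nualart and Ouknine \cite{NO} and of Catellier and
Gubinelli \cite{CG} ask for a H\"older exponent larger than $1-1/(2H)$, whereas Corollary
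\ref{cor:fbm} needs no modulus of continuity. For uniqueness of adapted solutions in dimension
one beyond that threshold, see \cite{SM} (sign drift) and \cite{WA} (bounded drift,
$H<(\sqrt5+1)/4$). In the plane, Hess-Childs and Rowan \cite{HR} construct time-dependent
H\"older drifts below the threshold for which uniqueness fails.
\item
Lemma \ref{lem:comp} uses both the order of the real line and the continuity of $b$. We do not
reprove Davie's theorem, nor the separate results of \cite{AL} on a discontinuous drift, on
the noises $\pm|W|$ and on differentiable noises.
\end{enumerate}
\end{remarks}

\begin{thebibliography}{99}

\bibitem{AL} A.~Alabert and J.~A. Le\'on. On uniqueness for some non-Lipschitz SDE.
\emph{J. Differential Equations}, 262:6047--6067, 2017. arXiv:1503.07910.

\bibitem{An} L.~Anzeletti. Comparison of classical and path-by-path solutions to SDEs.
arXiv:2204.07866, 2022.

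\bibitem{ALL} L.~Anzeletti, K.~L\^e and C.~Ling. Path-by-path uniqueness for stochastic
differential equations under Krylov--R\"ockner condition. arXiv:2304.06802, 2023.

\bibitem{CG} R.~Catellier and M.~Gubinelli. Averaging along irregular curves and
regularisation of ODEs. \emph{Stochastic Process. Appl.}, 126:2323--2366, 2016.

\bibitem{Da} A.~M. Davie. Uniqueness of solutions of stochastic differential equations.
\emph{Int. Math. Res. Not. IMRN}, Art. ID rnm124, 2007.

\bibitem{GG} L.~Galeati and M.~Gubinelli. Noiseless regularisation by noise.
arXiv:2003.14264, 2020.

\bibitem{Ha} P.~Hartman. \emph{Ordinary Differential Equations}. Wiley, New York, 1964.

\bibitem{HR} E.~Hess-Childs and K.~Rowan. Sharp pathwise nonuniqueness for additive SDEs.
arXiv:2604.23883, 2026.

\bibitem{HSY} B.~R. Hunt, T.~Sauer and J.~A. Yorke. Prevalence: a translation-invariant
``almost every'' on infinite-dimensional spaces. \emph{Bull. Amer. Math. Soc.},
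27:217--238, 1992.

\bibitem{NO} D.~Nualart and Y.~Ouknine. Regularization of differential equations by
fractional noise. \emph{Stochastic Process. Appl.}, 102:103--116, 2002.

\bibitem{Or} W.~Orlicz. Zur Theorie der Differentialgleichung $y'=f(x,y)$.
\emph{Bull. Acad. Polon. Sci. S\'er. A}, pages 221--228, 1932.

\bibitem{Sh} A.~V. Shaposhnikov. Some remarks on Davie's uniqueness theorem.
\emph{Proc. Edinb. Math. Soc.}, 59:1019--1035, 2016. arXiv:1401.5455.

\bibitem{SW} A.~Shaposhnikov and L.~Wresch. Pathwise vs. path-by-path uniqueness.
arXiv:2001.02869, 2020.

\bibitem{SM} E.~S\"onmez and Y.~Mishura. Strong uniqueness for fractional stochastic
differential equations with sign drift. arXiv:2610.30889, 2026.

\bibitem{WA} Weak approximation rates for SDEs driven by fractional Brownian motion with
bounded drift. Preprint, arXiv:2612.16249, 2026.

\end{thebibliography}
\end{document}
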